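\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm*}{Main Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}

\title[Optimal cone angles on K-unstable del Pezzo surfaces]{Optimal cone angles on K-unstable del Pezzo surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jeong and Park on the optimal cone angles of K\"ahler-Einstein metrics along smooth anticanonical curves on the blowups of the plane at one and two points. It rests on a bound for expected vanishing orders that does not involve the curve or the angle.
\end{abstract}

\maketitle

\section{Introduction}

Given a Fano manifold $X$, a smooth divisor $D\in|-K_X|$ and a number $\lambda\in(0,1]$, one may ask for a K\"ahler metric $\omega$ with cone angle $2\pi\lambda$ along $D$ such that
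\begin{equation}\label{cKE}
\mathrm{Ric}(\omega)=\lambda\omega+(1-\lambda)[D].
\end{equation}
The supremum of those $\lambda$ for which such a metric exists is denoted by $R(X,D)$. Donaldson conjectured that it equals the greatest Ricci lower bound $R(X)$ (\cite[Conjecture~1]{Don12}).

The conjecture fails on two surfaces. Let $S_1$ be the blowup of $\mathbb{P}^2$ at a point $x_1$, with exceptional curve $E$. By a $0$-curve on $S_1$ we mean the strict transform of a line through~$x_1$. Let $S_2$ be the blowup of $\mathbb{P}^2$ at distinct points $x_1$ and $x_2$. Its $(-1)$-curves are the exceptional curves $A^1$, $A^2$ and the strict transform $B$ of the line through $x_1$ and $x_2$. One has $R(S_1)=\frac67$ and $R(S_2)=\frac{21}{25}$ (\cite{Sze11,Li11}), whereas Sz\'ekelyhidi proved the following.

\begin{theorem}[{\cite[Theorem 1]{Sze13}}]
Let $C^i\in|-K_{S_i}|$ be smooth. Then $R(S_1,C^1)\leq\frac45$. If $C^2$ contains a point where two $(-1)$-curves meet, then $R(S_2,C^2)\leq\frac79$.
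\end{theorem}

Lower bounds were found by Cheltsov and Martinez-Garcia (\cite{CM16}), and the exact values were determined by Jeong and Park (\cite{JP25}). Following Denisova (\cite{Den25}), Jeong and Park estimate the local $\delta$-invariant of $(S_i,(1-\lambda)C^i)$ at every point. This takes fifteen cases, thirteen of which need their own plt blowup and Zariski decompositions. Their work also gives the $\delta$-invariant for a range of $\lambda$, which we do not compute. In terms of $c=1-\lambda$, the four values below had already appeared among the walls of the K-moduli spaces studied by Martinez-Garcia, Papazachariou and Zhao (\cite{MPZ24}), whose tools include degenerations and the K-polystability criterion for pairs of complexity one.

The purpose of this article is to give a short and direct proof of the result.

\begin{mainthm*}[\cite{JP25}]
For all smooth curves $C^1\in|-K_{S_1}|$ and $C^2\in|-K_{S_2}|$,
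\[
\begin{aligned}
R(S_1,C^1)&=\begin{cases}
3/4&\text{if the $0$-curve through $E\cap C^1$ is tangent to $C^1$ at that point,}\\
4/5&\text{otherwise;}
\end{cases}\\[.5em]
R(S_2,C^2)&=\begin{cases}
7/9&\text{if $C^2$ contains a point where two $(-1)$-curves meet,}\\
21/25&\text{otherwise.}
\end{cases}
\end{aligned}
\]
\end{mainthm*}

We first ignore $C^i$ and $\lambda$. For every divisor over $S_i$, we show that the expected vanishing order exceeds the log discrepancy by at most the order of an explicit $\mathbb{Q}$-divisor $Z$. It then follows that $R(S_i,C^i)=1/(1+\mu)$, where $\mu$ is a local intersection number of $Z$ with $C^i$. The computation consists of the three rows of Table~\ref{table}. It uses no degenerations and no Zariski decompositions on auxiliary surfaces.

The technique of combining a basis compatible with two filtrations with inversion of adjunction is due to Abban and Zhuang (\cite{AZ22}). Our change is to keep the error in their argument as a divisor, instead of turning it into a bound for a $\delta$-invariant. The divisors that give the upper bounds for $R(S_i,C^i)$ are the known ones from \cite{Sze13,JP25}, and monomial bases were used on these two surfaces in \cite[Section~6]{PW18}.

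\section{K\"ahler-Einstein metrics, K-stability and basis type divisors}

This section lists the general results that we use. Let $X$ be a smooth complex del Pezzo surface and let $C\in|-K_X|$ be smooth, so that $C$ is an irreducible curve of genus one. Let $G$ be a prime divisor over $X$, lying on a birational model $f\colon Y\to X$. We write $A_X(G)$ for its log discrepancy and put
\[
A_{X,C}(G)=A_X(G)-\ord_G(C),\qquad
S_X(G)=\frac{1}{K_X^2}\int_0^\infty\mathrm{vol}(-f^*K_X-tG)\,dt.
\]
Since $-K_X-(1-\lambda)C\equiv-\lambda K_X$, the $\beta$-invariant of $G$ for the pair $(X,(1-\lambda)C)$ is
\begin{equation}\label{beta}
\begin{aligned}
\beta_\lambda(G)&=A_X(G)-(1-\lambda)\ord_G(C)-\lambda S_X(G)\\
&=(1-\lambda)A_{X,C}(G)-\lambda\bigl(S_X(G)-A_X(G)\bigr).
\end{aligned}
\end{equation}

As in \cite{JP25}, we pass from metrics to divisors by the Yau--Tian--Donaldson correspondence and the valuative criterion. The third statement below takes care of irrational~$\lambda$.

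\begin{theorem}\label{YTD}
Consider equation \eqref{cKE} with $D=C$.
\begin{enumerate}
\item For rational $\lambda\in(0,1]$, it has a solution if and only if $(X,(1-\lambda)C)$ is K-polystable \textup{(\cite{Ber16,LTW22,Li22}, \cite[Theorem~1.6]{LXZ22}; weak solutions are conical by \cite{GP16,JMR16})}.
\item For rational $\lambda\in(0,1]$, the pair $(X,(1-\lambda)C)$ is K-stable (resp.\ K-semistable) if and only if $\beta_\lambda(G)>0$ (resp.\ $\beta_\lambda(G)\geq0$) for every prime divisor $G$ over $X$ \textup{(\cite{Fuj19,Li17,BX19})}.
\item The numbers $\lambda\in(0,1)$ for which it has a solution form an open interval with left endpoint $0$ \textup{(\cite[Theorem~1.1]{LS14})}.
\end{enumerate}
\end{theorem}

A basis $\sigma_1,\ldots,\sigma_\ell$ of $H^0(X,-mK_X)$ defines the \emph{$m$-basis type divisor}
\[
\frac{1}{m\ell}\sum_{r=1}^{\ell}\mathrm{div}(\sigma_r).
\]
The basis is \emph{compatible} with $G$ if, for every $j$, the subspace $\{\sigma\mid\ord_G(\sigma)\geq j\}$ is spanned by the basis elements that it contains.

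\begin{lemma}\label{basis}
Let $G$ and $G'$ be prime divisors over $X$.
\begin{enumerate}
\item For each $m$, some basis of $H^0(X,-mK_X)$ is compatible with both $G$ and $G'$ \textup{(\cite[Lemma~3.1]{AZ22})}.
\item The maximum of $\ord_G$ on $m$-basis type divisors is attained by every basis compatible with $G$, and it tends to $S_X(G)$ as $m\to\infty$ \textup{(\cite{FO18}, \cite[Section~3]{BJ20})}.
\end{enumerate}
\end{lemma}

The last tool is inversion of adjunction on a smooth surface.

\begin{lemma}[{\cite[Theorem 5.50]{KM98}}]\label{IA}
Let $p$ be a point of a smooth irreducible curve $\Gamma\subset X$. Let $\Omega$ be an effective $\mathbb{Q}$-divisor whose support does not contain $\Gamma$, and suppose that $(\Omega\cdot\Gamma)_p\leq1$. Then $(X,\Gamma+\Omega)$ is log canonical at $p$. In other words,
\[
\ord_G(\Gamma+\Omega)\leq A_X(G)
\]
for every prime divisor $G$ over $X$ whose center contains $p$.
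\end{lemma}

\section{K-unstable del Pezzo surfaces}

The next two theorems bound the failure of K-semistability on $S_1$ and $S_2$. They are proved in Section~\ref{proofs}.

\begin{theorem}\label{thm1}
Let $p$ be a point of $X=S_1$, let $F$ be the $0$-curve through $p$, and put
\[
Z_p=\tfrac16E+\tfrac1{12}F.
\]
Then every prime divisor $G$ over $X$ whose center contains $p$ satisfies
\[
S_X(G)-A_X(G)\leq\ord_G(Z_p).
\]
Equality holds if $A_X(G)=\ord_G(E+F)$.
\end{theorem}

\begin{theorem}\label{thm2}
On $X=S_2$, put
\[
Z=\tfrac2{21}(A^1+A^2)+\tfrac4{21}B.
\]
Then every prime divisor $G$ over $X$ satisfies
\[
S_X(G)-A_X(G)\leq\ord_G(Z).
\]
Equality holds if $A_X(G)=\ord_G(A^1+A^2+B)$.
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
Write $(X,C)=(S_i,C^i)$, and on $S_2$ put $Z_p=Z$ for every~$p$. The curve $C$ has intersection number $1$ with each $(-1)$-curve and $2$ with each $0$-curve. Let $q$ be the point $C\cap E$ if $i=1$ and the point $C\cap B$ if $i=2$. Define
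\[
\mu:=(Z_q\cdot C)_q=\begin{cases}
\frac16+\frac2{12}=\frac13&\text{if $i=1$ and $C$ is tangent to the $0$-curve at $q$,}\\[.3em]
\frac16+\frac1{12}=\frac14&\text{if $i=1$ and $C$ is transverse to the $0$-curve at $q$,}\\[.3em]
\frac4{21}+\frac2{21}=\frac27&\text{if $i=2$ and $q\in A^1\cup A^2$,}\\[.3em]
\frac4{21}&\text{if $i=2$ and $q\notin A^1\cup A^2$.}
\end{cases}
\]
These are the four cases of the Main Theorem, and $\lambda_0:=1/(1+\mu)$ equals $\frac34$, $\frac45$, $\frac79$, $\frac{21}{25}$, respectively. We must show that $R(X,C)=\lambda_0$.

We first check that $(X,C+\mu^{-1}Z_p)$ is log canonical at $p$ for every $p\in X$. If $p\notin C$, this holds because $Z_p$ has simple normal crossing support and coefficients at most $\mu$. If $p\in C\setminus\{q\}$, then $(Z_p\cdot C)_p$ is at most $\frac2{12}$ on $S_1$ and at most $\frac2{21}$ on $S_2$. Thus $(Z_p\cdot C)_p\leq\mu$ for all $p\in C$, and Lemma~\ref{IA} applies with $\Gamma=C$.

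Now let $G$ be any prime divisor over $X$ and take $p$ in its center. Theorems~\ref{thm1} and~\ref{thm2} and the previous paragraph give
\begin{equation}\label{key}
S_X(G)-A_X(G)\leq\ord_G(Z_p)\leq\mu A_{X,C}(G).
\end{equation}

Next we choose a divisor $G_0$ whose center contains $q$.
\begin{itemize}
\item On $S_1$, take local coordinates $u,w$ at $q$ with $E=\{u=0\}$ and $F=\{w=0\}$. As $C$ is transverse to $E$, it is the graph of a function $w=g(u)$ that vanishes to order $k=(F\cdot C)_q$. Let $\ord_{G_0}$ be the monomial valuation in which $u$ has weight $1$ and $w$ has weight $k$. Then $A_X(G_0)=1+k$ and $\ord_{G_0}(C)=k$.
\item On $S_2$, let $G_0$ be the exceptional curve of the blowup at $q$ if $q\in A^1\cup A^2$, and let $G_0=B$ otherwise.
\end{itemize}
In each case $A_{X,C}(G_0)=1$ and $\ord_{G_0}(Z_q)=\mu$, and $G_0$ satisfies the condition for equality in Theorem~\ref{thm1} or~\ref{thm2}. So both inequalities in \eqref{key} are equalities for $G=G_0$ and $p=q$. By \eqref{beta},
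\[
\beta_\lambda(G)\geq\Bigl(1-\frac{\lambda}{\lambda_0}\Bigr)A_{X,C}(G)\quad\text{for all $G$},
\qquad
\beta_\lambda(G_0)=1-\frac{\lambda}{\lambda_0}.
\]

Since $C$ is smooth, $A_{X,C}(G)>0$ unless $G=C$. For that divisor we have $S_X(C)=\int_0^1(1-t)^2dt=\frac13$, so $\beta_\lambda(C)=\frac23\lambda>0$. By Theorem~\ref{YTD}(2), the pair $(X,(1-\lambda)C)$ is therefore K-stable for rational $\lambda\in(0,\lambda_0)$, and it is not K-semistable for rational $\lambda\in(\lambda_0,1]$. By Theorem~\ref{YTD}(1) and~(3), equation \eqref{cKE} has a solution exactly when $0<\lambda<\lambda_0$.
\end{proof}

\section{Proofs}\label{proofs}

Let $X=S_i$, and take any homogeneous coordinates $[y_1:y_2:y_3]$ in which $x_1=[1:0:0]$ and, if $i=2$, $x_2=[0:1:0]$. The space $H^0(X,-mK_X)$ consists of the forms of degree $3m$ with multiplicity at least $m$ at each blown-up point. It has the basis
\begin{equation}\label{monomials}
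y_1^ay_2^by_3^c,\qquad a+b+c=3m,\quad a\leq2m,\quad\text{and also $b\leq2m$ if $i=2$}.
\end{equation}
As a section of $-mK_X$, such a monomial vanishes to order $b+c-m$ along the exceptional curve over $x_1$.

We use the three curves $\Gamma$ in Table~\ref{table}, each the strict transform of the indicated line. In each row, $\Theta$ is the sum of the exceptional curves over the blown-up points on that line. With $t_+=\max\{t,0\}$, we put
\[
d(t)=\bigl(-K_X-t\Gamma-(t-1)_+\Theta\bigr)\cdot\Gamma,\qquad 0\leq t\leq\tau,
\]
where $\tau$ is given in the table, and we define three averages by
\[
(s,n,h)=\frac{1}{\int_0^\tau d(t)\,dt}\int_0^\tau\Bigl(t,\ (t-1)_+,\ \frac{d(t)}{2}\Bigr)\,d(t)\,dt.
\]
The denominator is $4$ in the first row and $\frac72$ in the other two.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{cccccc|ccc}
$X$&$\Gamma$&line&$\Theta$&$\tau$&$d(t)$&$s$&$n$&$h$\\ \hline
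$S_1$&$F$&$y_3=0$&$E$&$3$&$\min\{2,3-t\}$&$\frac{13}{12}$&$\frac13$&$\frac56$\\
$S_2$&$B$&$y_3=0$&$A^1+A^2$&$3$&$\min\{1+t,3-t\}$&$\frac{25}{21}$&$\frac8{21}$&$\frac{15}{21}$\\
$S_2$&$N$&$y_2=0$&$A^1$&$2$&$\min\{2,3-t\}$&$\frac{19}{21}$&$\frac4{21}$&$\frac{19}{21}$
\end{tabular}
\medskip
\caption{The three curves and their averages.}\label{table}
\end{table}

\begin{lemma}\label{slice}
In each row of Table~\ref{table}, every prime divisor $G$ over $X$ whose center meets $\Gamma$ satisfies
\[
S_X(G)-A_X(G)\leq(s-1)\ord_G(\Gamma)+(n+h-1)\ord_G(\Theta).
\]
\end{lemma}

\begin{proof}
Let $p\in\Gamma$ be a point of the center of $G$. Fix $m\geq1$ and put $d_j=m\,d(j/m)$ for the integers $0\leq j\leq\tau m$. The order of a form along $\Gamma$ is the number of times the equation of the line divides it, so the basis \eqref{monomials} is compatible with $\Gamma$. Its elements have order at most $\tau m$, and exactly $d_j+1$ of them have order $j$. Indeed, a monomial of order $j$ is determined by its exponent $a$, which ranges over
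\[
\begin{aligned}
0&\leq a\leq\min\{2m,3m-j\}&&\text{if $\Gamma=F$ or $\Gamma=N$},\\
(m-j)_+&\leq a\leq\min\{2m,3m-j\}&&\text{if $\Gamma=B$}.
\end{aligned}
\]

By Lemma~\ref{basis}(1), we may choose a basis compatible with both $\Gamma$ and $G$. It too has exactly $d_j+1$ elements of order $j$ along $\Gamma$, and every nontrivial linear combination of these has order exactly $j$. Let $\sigma$ be one of them. As a form, $\sigma$ has multiplicity at least $j$ at every point of the line. Hence
\[
\mathrm{div}(\sigma)=j\Gamma+(j-m)_+\Theta+M_\sigma,
\]
where $M_\sigma$ is effective and does not contain $\Gamma$. By the definition of $d$, we have $M_\sigma\cdot\Gamma=d_j$.

Divide these $d_j+1$ sections by the section defining $j\Gamma+(j-m)_+\Theta$, and restrict them to $\Gamma\cong\mathbb{P}^1$. We obtain linearly independent sections of $\mathcal{O}_{\mathbb{P}^1}(d_j)$. For $1\leq r\leq d_j+1$, at most $d_j+1-r$ of them vanish to order at least $r$ at $p$. Summing over $r$ gives
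\[
\sum_{\ord_\Gamma(\sigma)=j}(M_\sigma\cdot\Gamma)_p\leq(d_j+1)\frac{d_j}{2}.
\]

Now sum over $j$. The $m$-basis type divisor of the chosen basis has the form
\[
\Delta_m=s_m\Gamma+n_m\Theta+\Omega_m,\qquad(\Omega_m\cdot\Gamma)_p\leq h_m,
\]
where $\Omega_m$ is effective and does not contain $\Gamma$. Here $s_m$, $n_m$, $h_m$ are the averages of $t$, $(t-1)_+$, $d(t)/2$ over the points $t=j/m$ with weights $d_j+1$. These are quotients of Riemann sums, and they tend to $s$, $n$, $h$ as $m\to\infty$.

We have $h_m\leq1$ because $d(t)\leq2$, and we have $(\Theta\cdot\Gamma)_p\leq1$. The divisor $\Omega_m+(1-h_m)\Theta$ is therefore effective, and its intersection number with $\Gamma$ at $p$ is at most $1$. Lemma~\ref{IA} gives
\[
\ord_G\bigl(\Gamma+\Omega_m+(1-h_m)\Theta\bigr)\leq A_X(G),
\]
which is the same as
\[
\ord_G(\Delta_m)-A_X(G)\leq(s_m-1)\ord_G(\Gamma)+(n_m+h_m-1)\ord_G(\Theta).
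\]
Since the basis is compatible with $G$, Lemma~\ref{basis}(2) shows that $\ord_G(\Delta_m)\to S_X(G)$. Letting $m\to\infty$ proves the lemma.
\end{proof}

For the statements about equality, note that $s_m$ is also the average of $\ord_\Gamma/m$ over the monomials \eqref{monomials}.

\subsection{Proof of Theorem~\ref{thm1}}
Choose the coordinates so that the $0$-curve $F$ through $p$ is the strict transform of $\{y_3=0\}$. The inequality is then Lemma~\ref{slice} for the first row, where $s-1=\frac1{12}$ and $n+h-1=\frac16$.

Over the monomials \eqref{monomials}, the average of $c/m$ tends to $\frac{13}{12}$, and by symmetry so does that of $b/m$. In the basis type divisor of these monomials, the coefficients of $F$ and $E$ therefore tend to $\frac{13}{12}$ and $\frac{13}{12}+\frac{13}{12}-1=\frac76$. By Lemma~\ref{basis}(2),
\[
S_X(G)\geq\ord_G\bigl(\tfrac76E+\tfrac{13}{12}F\bigr)=\ord_G(E+F)+\ord_G(Z_p).
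\]
This gives the statement about equality.\qed

\subsection{Proof of Theorem~\ref{thm2}}
Let $p$ be a point of the center of $G$. If $p\in B$, the inequality is Lemma~\ref{slice} for the second row, where $s-1=\frac4{21}$ and $n+h-1=\frac2{21}$.

Suppose that $p\notin B$. After exchanging $x_1$ and $x_2$ if necessary, we have $p\notin A^2$. Then $p$ lies on the strict transform $N$ of a line that contains $x_1$ but not $x_2$. Choose the coordinates so that this line is $\{y_2=0\}$. Lemma~\ref{slice} for the third row gives
\[
S_X(G)-A_X(G)\leq-\tfrac2{21}\ord_G(N)+\tfrac2{21}\ord_G(A^1)\leq\ord_G(Z).
\]

Over the monomials \eqref{monomials}, the averages of $b/m$ and $c/m$ tend to $\frac{19}{21}$ and $\frac{25}{21}$. In their basis type divisor, the coefficients of $B$ and $A^1$ therefore tend to $\frac{25}{21}$ and $\frac{19}{21}+\frac{25}{21}-1=\frac{23}{21}$. By symmetry, $A^2$ has the same coefficient as $A^1$. By Lemma~\ref{basis}(2),
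\[
S_X(G)\geq\ord_G\bigl(\tfrac{23}{21}(A^1+A^2)+\tfrac{25}{21}B\bigr)=\ord_G(A^1+A^2+B)+\ord_G(Z).
\]
This gives the statement about equality.\qed

\begin{thebibliography}{LTW22}

\bibitem[AZ22]{AZ22} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem[Ber16]{Ber16} R.~Berman, \emph{K-polystability of $\mathbb{Q}$-Fano varieties admitting K\"ahler-Einstein metrics}, Invent. Math. \textbf{203} (2016), 973--1025.

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[BX19]{BX19} H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019), 609--656.

\bibitem[CM16]{CM16} I.~Cheltsov and J.~Martinez-Garcia, \emph{Dynamic alpha-invariants of del Pezzo surfaces}, Int. Math. Res. Not. (2016), no.~10, 2994--3028.

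\bibitem[Den25]{Den25} E.~Denisova, \emph{$\delta$-invariants of log Fano planes}, arXiv:2505.22528.

\bibitem[Don12]{Don12} S.~Donaldson, \emph{K\"ahler metrics with cone singularities along a divisor}, Essays in mathematics and its applications, Springer, 2012, 49--79.

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

\bibitem[FO18]{FO18} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem[GP16]{GP16} H.~Guenancia and M.~P\u{a}un, \emph{Conic singularities metrics with prescribed Ricci curvature: general cone angles along normal crossing divisors}, J. Differential Geom. \textbf{103} (2016), 15--57.

\bibitem[JMR16]{JMR16} T.~Jeffres, R.~Mazzeo and Y.~Rubinstein, \emph{K\"ahler-Einstein metrics with edge singularities}, Ann. of Math. \textbf{183} (2016), 95--176.

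\bibitem[JP25]{JP25} D.~Jeong and J.~Park, \emph{Conical K\"ahler-Einstein metrics on K-unstable del Pezzo surfaces}, arXiv:2509.08627.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Li11]{Li11} C.~Li, \emph{Greatest lower bounds on Ricci curvature for toric Fano manifolds}, Adv. Math. \textbf{226} (2011), 4921--4932.

\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem[Li22]{Li22} C.~Li, \emph{$\mathbb{G}$-uniform stability and K\"ahler-Einstein metrics on Fano varieties}, Invent. Math. \textbf{227} (2022), 661--744.

\bibitem[LS14]{LS14} C.~Li and S.~Sun, \emph{Conical K\"ahler-Einstein metrics revisited}, Comm. Math. Phys. \textbf{331} (2014), 927--973.

\bibitem[LTW22]{LTW22} C.~Li, G.~Tian and F.~Wang, \emph{The uniform version of Yau--Tian--Donaldson conjecture for singular Fano varieties}, Peking Math. J. \textbf{5} (2022), 383--426.

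\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[MPZ24]{MPZ24} J.~Martinez-Garcia, T.~S.~Papazachariou and J.~Zhao, \emph{K-moduli of log del Pezzo pairs and variations of GIT}, arXiv:2406.20008.

\bibitem[PW18]{PW18} J.~Park and J.~Won, \emph{K-stability of smooth del Pezzo surfaces}, Math. Ann. \textbf{372} (2018), 1239--1276.

\bibitem[Sze11]{Sze11} G.~Sz\'ekelyhidi, \emph{Greatest lower bounds on the Ricci curvature of Fano manifolds}, Compos. Math. \textbf{147} (2011), 319--331.

\bibitem[Sze13]{Sze13} G.~Sz\'ekelyhidi, \emph{A remark on conical K\"ahler-Einstein metrics}, Math. Res. Lett. \textbf{20} (2013), 581--590.

\end{thebibliography}

\end{document}
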